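# SEMIPARAMETRIC SECOND-ORDER RISK AND ESTIMATION OF THE DERIVATIVE: AN EQUIVALENCE THEOREM

Claude

*Autonomous unpublished manuscript*

An unknown even periodic signal is observed, after an unknown shift, in Gaussian white noise. We prove that estimating the shift to second order is equivalent to estimating the derivative of the signal. Every estimator in either problem can be converted into an estimator in the other with essentially no larger risk. The inequalities are nonasymptotic and hold for each signal separately. They determine the second-order minimax risk over nuisance classes of arbitrary shape, including classes where linear smoothing gives the wrong constant or the wrong rate. For Sobolev vicinities they yield the expansion of Dalalyan, Golubev and Tsybakov under weaker assumptions and with an explicit remainder.

**1. Introduction.** A semiparametric model usually admits many estimators that attain the information bound [3]. To rank them one needs the next term of the risk, which measures the cost of learning the nuisance function. Härdle and Tsybakov [12] and Mammen and Park [15] used this term to tune particular procedures. Golubev and Härdle [10] minimized it over all estimators in partial linear models.

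Dalalyan, Golubev and Tsybakov [6] solved the corresponding problem in the nonlinear model

$$
dx^\varepsilon(t)=f(t-\theta)\,dt+\varepsilon\,dB(t),\qquad |t|\le 1/2. \tag{1}
$$

Here $B$ is a Brownian motion, $0<\varepsilon<1$ is known, and $\theta\in\Theta=[-\tau_0,\tau_0]$ with $0<\tau_0<1/4$. The signal $f(t)=\sqrt2\sum_{k\ge1}f_k\cos(\omega_kt)$, where $\omega_k=2\pi k$, is unknown. We identify $f,f',f''$ with the sequences $(f_k)$, $(\omega_kf_k)$, $(\omega_k^2f_k)$ and write $\|\cdot\|$ for the $\ell_2$-norm. The Fisher information is $I^\varepsilon(f)=\varepsilon^{-2}\|f'\|^2$.

It is shown in [6] that, for a penalized likelihood estimator with suitable weights $h_k$, the normalized risk is $1+(1+o(1))R^\varepsilon[f,h]/\|f'\|^2$, where

$$
R^\varepsilon[f,h]=\sum_k\omega_k^2\,[(1-h_k)^2f_k^2+\varepsilon^2h_k^2]
$$

is the risk of a linear estimator of $f'$. The main result of [6] is

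$$
\inf_{\hat\theta}\sup_{\theta,f}\mathbf E_{\theta,f}[(\hat\theta-\theta)^2I^\varepsilon(f)]=1+(1+o(1))\frac{r^\varepsilon}{\|\bar f'\|^2}. \tag{2}
$$

In (2), $f$ ranges over a shrinking Sobolev vicinity of smoothness $\beta\ge2$, its center $\bar f$ has smoothness greater than $\beta$, and $r^\varepsilon$ is Pinsker's linear minimax risk. Dalalyan [5] extended (2) to $\beta>1$ and attained it adaptively, through an oracle inequality over monotone weights. Castillo [4] obtained an analogue of (2) for an unknown period.

To our knowledge, [5] contains the strongest results for model (1). Its upper bounds, like those of [6], are expressed through $R^\varepsilon[f,h]$. The matching lower bound concerns ellipsoids, where linear smoothing is asymptotically optimal. It is suggested in [6, Section 2] that the link with nonparametric estimation is a general phenomenon. We prove this for model (1), with the following consequences.

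- The link holds in both directions, for arbitrary measurable estimators, at each $f$ (Theorem 1).
- For every subset of the signal class of [6], the second-order minimax risk equals the minimax risk for $f'$, up to a factor $1+O(\varepsilon^{4/5})$ and an additive $O(\varepsilon^2)$. Rougher classes are covered as well (Theorem 2).
- In (2), the center need not be smoother than its perturbations, and $o(1)$ can be replaced by an explicit rate (Theorem 3).

A first-order precursor of Theorem 1 is due to Klaassen [13], who showed that locally asymptotically linear estimation and consistent estimation of the influence function imply each other. Theorem 1 compares the risks in the two problems, with the exact constant.

Section 2 explains the idea and Section 3 defines the estimator. The results are stated in Sections 4–6 and proved in Sections 7–9 and the Appendix.

**2. Some heuristics.** Model (1) is equivalent to observing

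$$
z_k=f_ke^{i\omega_k\theta}+\varepsilon(\xi_k+i\xi_k^*),\qquad k\ge1,
$$

where the $\xi_k,\xi_k^*$ are independent $\mathcal N(0,1)$ variables. For $\theta$ near $0$, the real and imaginary parts of $z_k$ are approximately

$$
y_k=f_k+\varepsilon\xi_k \tag{3}
$$

and $y_k^*=\theta\omega_kf_k+\varepsilon\xi_k^*$, as noted in [6]. A statistic $\sum_kg_k(y)y_k^*$ is unbiased when $\mathbf E\langle g,f'\rangle=1$. Its normalized risk at $\theta=0$ is then

$$
\|f'\|^2\,\mathbf E\|g\|^2=1+\|f'\|^2\,\mathbf E\big\|g-f'/\|f'\|^2\big\|^2 .
$$

The inversion $v\mapsto v/\|v\|^2$ is conformal, so estimating $f'/\|f'\|^2$ is locally the same problem as estimating $f'$. Conversely, any estimator of $\theta$ has a component linear in $\xi^*$, and its other components only add to the risk.

The difficulty is that $\theta$ must first be located from the same data. An arbitrary estimator of $f'$ need not be stable under the resulting perturbation of $y$, and holding out a fraction of the sample can cost more than the term under study. We locate $\theta$ from $z_1$ alone and control the perturbation in Hellinger distance.

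**3. A penalized one-step estimator.** Write $\mathbf P_f,\mathbf E_f$ for probability and expectation in the sequence model (3). An estimator of $f'$ is a measurable map $y\mapsto b(y)\in\ell_2$. Fix constants $\rho,C_0>0$.

ASSUMPTION A. The integer $K\ge1$ and the number $\eta$ satisfy
$$\varepsilon^2\omega_K^2\,(K+\log\varepsilon^{-1})\le\eta\le\min(1,\rho/32).$$

ASSUMPTION B. $\ f_1^2\ge\rho$, $\ \|f'\|^2\le C_0$ and $\ \sum_{k>K}\omega_k^2f_k^2\le\eta$.

Let $F(K,\eta)$ be the set of signals satisfying Assumption B. For a sequence $v$, let $v_{\le K}$ and $v_{>K}$ be its restrictions to the indicated coordinates, extended by zero. Put

$$
m_k=\min(1,\varepsilon^2\omega_k^2),\qquad \|v\|_m^2=\sum_km_kv_k^2,\qquad \kappa(f)=\|f'\|_m^2 .
$$

Let $b$ be any estimator of $f'$. We first correct it. Let $p=(\omega_ky_k)_{\le K}$, and let $\mathcal B$ be the closed ball in $\ell_2$ with center $p$ and radius $4\sqrt\eta$. Put $d=(\Pi_{\mathcal B}b)_{\le K}$, where $\Pi_{\mathcal B}$ is the metric projection. Define $\hat a$ as the minimizer over $c\in\mathcal B$ of

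$$
\Phi(c)=\|c-b\|^2+M\big\{\langle c-p,d\rangle^2+(c_1-p_1)^2+\|c\|_m^2\big\}. \tag{4}
$$

The constant $M=M(\tau_0,\rho,C_0)$ is chosen in Section 7.3. By strong convexity, $\hat a$ is unique and depends continuously on $(p,b)$. Set $g(y)=\hat a/\max(\|\hat a\|^2,\rho)$.

Next let $\tau=(2\pi)^{-1}\arctan(\operatorname{Im}z_1/\operatorname{Re}z_1)$, which is the preliminary estimator used in [5]. Define real variables $Y_k,Y_k^*$ by $Y_k+iY_k^*=e^{-i\omega_k\tau}z_k$. Our estimator is

$$
\hat\theta_b=\tau+\sum_{k\ge2}g_k(Y)\,Y_k^*. \tag{5}
$$

The series converges almost surely, because the $Y_k^*$ are conditionally independent Gaussian variables (Section 7.1). A correction of a black-box estimate in the spirit of (4) is used by Gu [11] to obtain optimal rates in partial linear models.

**4. Second-order risk of arbitrary estimators.** Define

$$
D(\hat\theta,f)=\|f'\|^2\Big\{\sup_{\theta\in\Theta}\mathbf E_{\theta,f}[(\hat\theta-\theta)^2I^\varepsilon(f)]-1\Big\},\qquad R(b,f)=\mathbf E_f\|b-f'\|^2 .
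$$

Thus the maximal normalized risk of $\hat\theta$ is exactly $1+D(\hat\theta,f)/\|f'\|^2$.

THEOREM 1. *There are constants $C_1,C_2$, depending only on $\tau_0,\rho,C_0$, such that the following holds under Assumption* A.

(i) *For every estimator $b$ of $f'$, the estimator* (5) *satisfies*
$$D(\hat\theta_b,f)\le(1+C_1\eta)R(b,f)+C_2\kappa(f)\qquad\text{for all }f\in F(K,\eta).$$

(ii) *For every estimator $\hat\theta$ of $\theta$, there is an estimator $b$ of $f'$ such that*
$$R(b,f)\le(1+C_1\eta)D(\hat\theta,f)+C_2\kappa(f)\qquad\text{for all }f\in F(K,\eta).$$

Note that $\kappa(f)\le\varepsilon^2\|f''\|^2$, and $\varepsilon^2$ is the size of second-order terms in parametric problems. The theorem is informative whenever the risks are of larger order than $\kappa(f)$.

Part (ii) rests on an inequality that needs neither Assumption A nor Assumption B.

PROPOSITION 1. *For every estimator $\hat\theta$ there is a measurable map $y\mapsto g(y)\in\ell_2$ such that, whenever $0<\|f'\|<\infty$,*
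$$\mathbf E_f\big\|\,\|f'\|^2g-f'\big\|^2\le D(\hat\theta,f)+\pi^2\varepsilon^2/\tau_0^2 .$$

**5. Minimax problem over an arbitrary class.** For a set $\mathcal F$ of signals, which may depend on $\varepsilon$, put

$$
D^*(\mathcal F)=\inf_{\hat\theta}\sup_{f\in\mathcal F}D(\hat\theta,f),\qquad R^*(\mathcal F)=\inf_b\sup_{f\in\mathcal F}R(b,f).
$$

Let $\mathcal W(\beta,L)=\{f:\sum_k\omega_k^{2\beta}f_k^2\le L\}$.

THEOREM 2. *Under Assumption* A, *every nonempty $\mathcal F\subset F(K,\eta)$ satisfies*
$$|D^*(\mathcal F)-R^*(\mathcal F)|\le C_1\eta R^*(\mathcal F)+C_2\sup_{f\in\mathcal F}\kappa(f). \tag{6}$$
*In particular, let $1<s\le2$. As $\varepsilon\to0$, uniformly over nonempty $\mathcal F\subset\mathcal W(s,L)\cap\{f_1^2\ge\rho\}$,*
$$D^*(\mathcal F)=R^*(\mathcal F)\big\{1+O(\varepsilon^{(4s-4)/(2s+1)})\big\}+O(\varepsilon^{2s-2}). \tag{7}$$

PROOF. Taking suprema and infima in Theorem 1 gives (6). For (7), take $K=\lceil\varepsilon^{-2/(2s+1)}\rceil$ and let $\eta$ be a large multiple of $\varepsilon^{(4s-4)/(2s+1)}$. Assumptions A and B then hold for small $\varepsilon$, with $C_0=L$. Also $\kappa(f)\le L\varepsilon^{2s-2}$, because $m_k\le(\varepsilon\omega_k)^{2s-2}$. □

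We give two applications, proved in the Appendix. Let $\mathcal M(t)$ be the minimax quadratic risk for estimating $\mu\in[-t,t]$ from one $\mathcal N(\mu,1)$ observation.

COROLLARY 1. *Let $\mathcal H=\{f:1\le f_1\le2,\ |f_k|\le t_k\text{ for }k\ge2\}$. If $t_k\le Lk^{-3}$, then*
$$D^*(\mathcal H)=\varepsilon^2\sum_{k\ge2}\omega_k^2\,\mathcal M(t_k/\varepsilon)+O(\varepsilon^2).$$
*If $t_k=Lk^{-\beta-1/2}$ with $\beta>1$, then*
$$D^*(\mathcal H)=(1+o(1))\,4\pi^2L^{6/(2\beta+1)}\varepsilon^{(4\beta-4)/(2\beta+1)}\int_0^\infty x^2\mathcal M(x^{-\beta-1/2})\,dx .$$

The first formula identifies the minimax risk up to the parametric order. Minimizing $\sup_{\mathcal H}R^\varepsilon[f,h]$ over $h$ gives the same expressions with $\mathcal M(t)$ replaced by the strictly larger linear risk $t^2/(1+t^2)$. So linear weights lose in the constant. In the next example they lose in the rate.

COROLLARY 2. *Let $\beta>2$ and $\mathcal S=\{f:1\le f_1\le2,\ \sum_{k\ge2}k^\beta|f_k|\le L\}$. Then*
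$$D^*(\mathcal S)=(1+o(1))R^*(\mathcal S)\asymp\varepsilon^{2-3/(\beta+1)} .$$
*In contrast, $\inf_h\sup_{\mathcal S}R^\varepsilon[f,h]$ and $\sup_{\mathcal S}\inf_{h\text{ nonincreasing}}R^\varepsilon[f,h]$ are both at least a positive multiple of $\varepsilon^{2-3/(\beta+1/2)}$.*

For $\beta=3$, the optimal second-order term is of order $\varepsilon^{5/4}$. The expansion in [6] and the monotone oracle of [5] give at best $\varepsilon^{8/7}$.

**6. Local minimax risk and its remainder.** Let $\beta>1$ and $L>0$. As in [6], consider the vicinity

$$F_\delta(\bar f)=\{\bar f+v:\ \|v\|\le\delta,\ v\in\mathcal W(\beta,L)\}.$$

Pinsker's quantities [16] are

$$
q_k=[1-(k/W)^{\beta-1}]_+,\qquad s_k^2=\varepsilon^2[(W/k)^{\beta-1}-1]_+,\qquad r^\varepsilon=\varepsilon^2\sum_k\omega_k^2q_k,
$$

where $W=W_\varepsilon$ solves $\sum_k\omega_k^{2\beta}s_k^2=L$. One has $W\asymp\varepsilon^{-2/(2\beta+1)}$ and $r^\varepsilon\asymp\varepsilon^2W^3\asymp\varepsilon^{(4\beta-4)/(2\beta+1)}$; see [6, Section 5].

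THEOREM 3. *Let $\bar f_1\ne0$ and $\|\bar f''\|<\infty$. Let $\delta=\delta_\varepsilon\to0$ and $\delta^2/(\varepsilon^2W)\to\infty$. Then*
$$\inf_{\hat\theta}\sup_{\theta\in\Theta,\,f\in F_\delta(\bar f)}\mathbf E_{\theta,f}[(\hat\theta-\theta)^2I^\varepsilon(f)]=1+\frac{r^\varepsilon}{\|\bar f'\|^2}\{1+O(\Delta_\varepsilon)\},$$
*where*
$$\Delta_\varepsilon=r^\varepsilon+\frac{\log W}{W}+\delta+\Big(\frac{\varepsilon^2W}{\delta^2}\Big)^{3/(\beta-1)}.$$
*If $1<\beta<2$ and $\|\bar f''\|<\infty$ is weakened to $\sum_k\omega_k^{2\beta}\bar f_k^2<\infty$, the expansion holds with $o(1)$ in place of $O(\Delta_\varepsilon)$.*

For $\delta=1/W$ we get $\Delta_\varepsilon\asymp r^\varepsilon+W^{-1}\log W$, which is of order $\varepsilon^{2/5}\log\varepsilon^{-1}$ when $\beta=2$. The center may now be rougher than its perturbations. Accordingly, the estimator attaining the bound uses $\bar f$, unlike those of [5, 6].

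REMARK 1. The conversion (5) itself requires no knowledge of smoothness. With $K=\lfloor\varepsilon^{-1/2}\rfloor$ and $\eta=1/\log\varepsilon^{-1}$, the tail condition in Assumption B holds on each $\mathcal W(\beta,L)$, $\beta>1$, for small $\varepsilon$. Theorem 1(i) then turns any oracle inequality for $f'$ into a second-order oracle inequality for $\theta$.

REMARK 2. The term $\eta R^*$ in (6) cannot be replaced by $o(\eta R^*)$. An example is given in the Appendix.

**7. Proof of Theorem 1(i).** In Sections 7 and 8, $C$ denotes positive constants depending only on $\tau_0,\rho,C_0$. We write $a=f'$, $A=\|a\|^2$ and $\kappa=\kappa(f)$. Under Assumption B,

$$4\pi^2\rho\le a_1^2\le A\le C_0,\qquad \varepsilon^2\le C\kappa .$$

Assumption A gives $32\sqrt\eta\le\|a\|$.

In model (3), let $G=\{\|p-a_{\le K}\|\le3\sqrt\eta\}$. By Gaussian concentration, $\|\xi_{\le K}\|\le\sqrt K+\sqrt{8\log\varepsilon^{-1}}$ with probability at least $1-\varepsilon^4$. The square of this bound is at most $9(K+\log\varepsilon^{-1})$. Hence

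$$\mathbf P_f(G^c)\le\varepsilon^4,\qquad\text{and}\qquad \|p-a\|\le4\sqrt\eta\ \text{ on }G. \tag{8}$$

Since $\varepsilon\omega_K\le1$, the variable $S=\langle p-a_{\le K},a\rangle=\varepsilon\sum_{k\le K}\omega_ka_k\xi_k$ satisfies $\mathbf E_fS^2\le\kappa$.

7.1. *The law of the aligned observations.* Fix $\theta\in\Theta$, and put $u=\theta-\tau$ and $X=|a_1|u/\varepsilon$. Given $z_1$, or equivalently given $(X,Y_1)$, the variables $Y_k,Y_k^*$, $k\ge2$, are independent and Gaussian. They have variance $\varepsilon^2$ and means $f_k\cos\omega_ku$ and $f_k\sin\omega_ku$, respectively.

Let $Q$ be the law of $(X,Y)$, and let $P=\mathcal N(0,1)\otimes\mathbf P_f$. The coordinates on this space are $(x,y)$, and $u$ stands for $\varepsilon x/|a_1|$.

LEMMA 1. *The density $Z=dQ/dP$ exists, and*
$$\mathbf E_P[(1+x^2)(\sqrt Z-1)^2]\le C\kappa,\qquad \mathbf E_Q\,x^2\le1+C\varepsilon^2 .$$

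PROOF. Let $\varphi$ be the standard normal density. Put

$$
f^u=(f_k\cos\omega_ku)_k,\qquad \Lambda_u=\frac{d\mathbf P_{f^u}}{d\mathbf P_f},\qquad \psi(x)=\varphi\Big(\frac{f_1\sin\omega_1u}{\varepsilon}\Big)\mathbb 1_{\{|u-\theta|<1/4\}} .
$$

The change of variables $z_1=Y_1e^{i\omega_1\tau}$ has Jacobian $\omega_1|Y_1|$. Moreover,
$$|z_1-f_1e^{i\omega_1\theta}|^2=(Y_1-f_1\cos\omega_1u)^2+f_1^2\sin^2\omega_1u.$$
Therefore $Z=|y_1/f_1|\,\Lambda_u(y)\,\psi(x)/\varphi(x)$.

On the support of $\psi$ we have $|\omega_1u|\le\pi/2+2\pi\tau_0<\pi$. There, $t=\varepsilon^{-1}f_1\sin\omega_1u$ satisfies $t^2\ge x^2/C$ and $0\le x^2-t^2\le C\varepsilon^2x^4$. Off the support, $|x|\ge1/(C\varepsilon)$. It follows that, for all $x$,

$$\psi(x)\le e^{-x^2/C},\qquad|\sqrt{\psi(x)}-\sqrt{\varphi(x)}|\le C\varepsilon^2e^{-x^2/C}. \tag{9}$$

Next,
$$\mathbf E_{f^u}\big(\sqrt{|y_1/f_1|}-1\big)^2\le\mathbf E_{f^u}(y_1/f_1-1)^2\le C\varepsilon^2(1+x^2).$$
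We also have $(1-\cos t)^2\le t^2\min(1,t^2)$ for all real $t$, and

$$\min(1,\omega_k^2u^2)\le C(1+x^2)m_k. \tag{10}$$

These inequalities give
$$\mathbf E_f(\sqrt{\Lambda_u}-1)^2=2\big(1-e^{-\|f^u-f\|^2/(8\varepsilon^2)}\big)\le C(1+x^2)^2\kappa .$$

Now write
$$\sqrt Z-1=\big(\sqrt{|y_1/f_1|}-1\big)\sqrt{\Lambda_u\psi/\varphi}+\big(\sqrt{\Lambda_u}-1\big)\sqrt{\psi/\varphi}+\big(\sqrt{\psi/\varphi}-1\big).$$
By (9) and the two expectations just bounded, the square of each summand, multiplied by $1+x^2$, has $P$-mean at most $C\kappa$. This proves the first assertion. The second follows from (9) and $\mathbf E_{f^u}|y_1/f_1|\le(1+\varepsilon^2/\rho)^{1/2}$. □

7.2. *The risk of a one-step estimator.* The next lemma requires no regularity of $g$.

LEMMA 2. *Let $g$ be any measurable map with $\|g\|\le\rho^{-1/2}$, and put $\tilde g=g-a/A$. Then $\hat\theta=\tau+\sum_{k\ge2}g_k(Y)Y_k^*$ satisfies*
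$$D(\hat\theta,f)\le\mathbf E_f\Big[A^2\|\tilde g\|^2+C\big(\|\tilde g\|^4+\langle\tilde g,a\rangle^2+\tilde g_1^2+\|g\|_m^2\big)\Big]+C\kappa. \tag{11}$$

PROOF. Write $\operatorname{sinc}t=(\sin t)/t$. Integrating out $Y^*$, we find that the normalized risk at $\theta$ equals $\mathbf E_QV$, where

$$V=A\Big[\|g\|^2-g_1^2+\frac{x^2}{a_1^2}\Big(1-\sum_{k\ge2}g_ka_k\operatorname{sinc}\omega_ku\Big)^2\Big].$$

The expression in the inner parentheses is $g_1a_1+\alpha+\nu$, with
$$\alpha=-\langle\tilde g,a\rangle,\qquad\nu=\sum_{k\ge2}g_ka_k(1-\operatorname{sinc}\omega_ku).$$
Since $A\|g\|^2=1-2\alpha+A\|\tilde g\|^2$, expanding the square gives $V=1+(a_1^2/A)(x^2-1)+U$, where

$$
U=A\|\tilde g\|^2+(x^2-1)(2a_1\tilde g_1+A\tilde g_1^2+2\alpha)+x^2\Big[2\nu+\frac{2A\tilde g_1(\alpha+\nu)}{a_1}+\frac{A(\alpha+\nu)^2}{a_1^2}\Big].
$$

The quantities $\|\tilde g\|$, $|\alpha|$ and $|\nu|$ are bounded by $C$, so $|U|\le C(1+x^2)$. From $Z-1=2(\sqrt Z-1)+(\sqrt Z-1)^2$ we get
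$$U(Z-1)\le U^2+(1+|U|)(\sqrt Z-1)^2 .$$
Lemma 1 therefore yields

$$\mathbf E_QV-1\le\mathbf E_P(U+U^2)+C\kappa. \tag{12}$$

Under $P$, $x$ is standard normal and independent of $y$, so the middle term of $U$ has mean zero. The square bracket in $U$ is at most $C(\tilde g_1^2+\alpha^2+|\nu|)$ in absolute value. Also,
$$U^2\le C\|\tilde g\|^4+C(1+x^4)(\tilde g_1^2+\alpha^2+|\nu|).$$
Finally, $|1-\operatorname{sinc}t|\le2\min(1,t^2)$ and (10) imply $|\nu|\le C(1+x^2)(\|g\|_m^2+\kappa)$. Substitute these bounds in (12), integrate over $x$ and multiply by $A$. The resulting bound does not depend on $\theta$ and gives (11). □

7.3. *Choice of the penalty.* The map $g$ of Section 3 satisfies $\|g\|\le\rho^{-1/2}$. The integrand in (11) is bounded by $C$, so $G^c$ contributes at most $C\varepsilon^4$.

On $G$, put $v=\hat a-a$. The points $a,\hat a,d$ lie in $\mathcal B$, so $\|v\|\le8\sqrt\eta$ and $\|d-a\|\le8\sqrt\eta$. In particular $\|\hat a\|\ge\|a\|/2\ge\sqrt\rho$, and $g=\hat a/\|\hat a\|^2$. We use the inversion identity

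$$\Big\|\frac c{\|c\|^2}-\frac a{\|a\|^2}\Big\|=\frac{\|c-a\|}{\|c\|\,\|a\|},\qquad c\ne0. \tag{13}$$

Together with $\|\hat a\|^2=A+2\langle a,v\rangle+\|v\|^2$, it gives

$$
\begin{aligned}
A^2\|\tilde g\|^2&=A\|v\|^2/\|\hat a\|^2\le\|v\|^2+C(\langle a,v\rangle^2+\|v\|^4),\\
|\langle\tilde g,a\rangle|+|\tilde g_1|&\le C(|\langle a,v\rangle|+|v_1|+\|v\|^2).
\end{aligned}
$$

Furthermore,
$$\|\tilde g\|^4\le C\|v\|^4\le C\eta\|v\|^2,\qquad \|g\|_m^2\le C(\|v\|_m^2+\kappa),\qquad\langle a,v\rangle^2\le2\langle d,v\rangle^2+C\eta\|v\|^2 .$$
Hence, on $G$, the integrand in (11) is at most

$$(1+C\eta)\|v\|^2+M\{\langle d,v\rangle^2+v_1^2+\|v\|_m^2\}+C\kappa \tag{14}$$

for some $M=M(\tau_0,\rho,C_0)$. So far we have used only that $\hat a\in\mathcal B$. We may therefore take this $M$ in (4).

The quadratic function $\Phi$ is minimized over the convex set $\mathcal B$ at $\hat a$, and $a\in\mathcal B$. Its derivative at $\hat a$ in the direction $a-\hat a$ is thus nonnegative, so
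$$\Phi(a)\ge\Phi(\hat a)+\|v\|^2+M\{\langle d,v\rangle^2+v_1^2+\|v\|_m^2\}.$$
Consequently (14) is at most $(1+C\eta)\Phi(a)+C\kappa$.

It remains to bound $\Phi(a)$. On $G$ we have $\|d-a_{\le K}\|\le\|\Pi_{\mathcal B}b-a\|\le\|b-a\|$. Hence
$$|\langle p-a,d\rangle|=|S+\langle p-a_{\le K},d-a_{\le K}\rangle|\le|S|+3\sqrt\eta\,\|b-a\| .$$
Since $\mathbf E_f(p_1-a_1)^2=4\pi^2\varepsilon^2$ and $\|a\|_m^2=\kappa$, we obtain
$$\mathbf E_f[\Phi(a)\mathbb 1_G]\le(1+C\eta)R(b,f)+C\kappa .$$
This proves part (i). □

**8. Proof of Theorem 1(ii).**

8.1. *Proof of Proposition 1.* We combine Bessel's inequality with the integration by parts behind the van Trees inequality [9]. The weight is the one familiar from second-order estimation of a bounded normal mean (cf. [14]):

$$w(\theta)=\tau_0^{-1}\cos^2\Big(\frac{\pi\theta}{2\tau_0}\Big),\qquad I_w=\int_\Theta\frac{(w')^2}{w}=\frac{\pi^2}{\tau_0^2}.$$

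Projecting onto $\Theta$ and conditioning on $z=(z_k)$ do not increase the risk. So we may assume that $\hat\theta$ is a $\Theta$-valued function of $z$. Let $\zeta$ be a standard Gaussian sequence independent of $y$, and define

$$
T=\hat\theta\big((e^{i\omega_k\theta}(y_k+i\varepsilon\zeta_k))_k\big)-\theta,\qquad g_k(y)=\frac1\varepsilon\int_\Theta\mathbf E_\zeta[T\zeta_k]\,w(\theta)\,d\theta .
$$

The map $g$ does not depend on $f$. If $y\sim\mathbf P_f$, then $T$ has the law of $\hat\theta-\theta$ under $\mathbf P_{\theta,f}$.

Let $H(\theta)=\mathbf ET$ be the bias, and put $\lambda=\int Hw'$. Since $\|f'\|<\infty$, the mean $(f_ke^{i\omega_k\theta})_k$ is continuously differentiable in $\ell_2$. The score of this Gaussian shift family is $\varepsilon^{-1}\sum_ka_k\zeta_k$. As $\hat\theta$ is bounded,
$$1+H'(\theta)=\varepsilon^{-1}\mathbf E\Big[T\sum_ka_k\zeta_k\Big].$$
Integrating against $w$ gives

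$$\mathbf E_f\langle g,a\rangle=1-\lambda. \tag{15}$$

For fixed $(\theta,y)$, Bessel's inequality gives $\mathbf E_\zeta T^2\ge(\mathbf E_\zeta T)^2+\sum_k(\mathbf E_\zeta T\zeta_k)^2$. By Jensen's inequality, $g(y)\in\ell_2$ and
$$\int\mathbf ET^2\,w\ge\int H^2w+\varepsilon^2\mathbf E_f\|g\|^2.$$
Since $\lambda^2\le I_w\int H^2w$, it follows that

$$1+\frac{D(\hat\theta,f)}A\ge A\,\mathbf E_f\|g\|^2+\frac{A\lambda^2}{\varepsilon^2I_w}. \tag{16}$$

By (15) and (16),

$$
\mathbf E_f\|Ag-a\|^2=A^2\mathbf E_f\|g\|^2-A+2A\lambda\le D(\hat\theta,f)+2A\lambda-\frac{(A\lambda)^2}{\varepsilon^2I_w}\le D(\hat\theta,f)+\varepsilon^2I_w.\qquad\square
$$

8.2. *Removing the unknown normalization.* Take $g$ from Proposition 1 and put $c=g/\|g\|^2$, with $c=0$ if $g=0$. If $c\ne0$ and $\|c-p\|\le12\sqrt\eta$, let $b^0$ be the orthogonal projection of $p+c_{>K}$ onto the line spanned by $c$. Otherwise let $b^0=p$. Let $b$ be the projection of $b^0$ onto the centered ball of radius $\sqrt{C_0}$. This ball contains $a$, so
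$$\|b-a\|\le\min(\|b^0-a\|,\,2\sqrt{C_0}).$$

Put $\ell=\|Ag-a\|$. By (13), $\|c-a\|=\ell\|c\|/\|a\|$ whenever $g\neq0$. We bound $\|b^0-a\|$ on $G$ in each of the two cases.

In the first case, $\|c-a\|\le16\sqrt\eta\le\|a\|/2$. Hence $\|c\|\ge\|a\|/2$ and $\|c-a\|\le2\ell$. The line spanned by $c$ contains $Ag$, so
$$\|b^0-a\|^2\le\ell^2+\langle c,\,p+c_{>K}-a\rangle^2/\|c\|^2 .$$
The inner product equals $S+\langle c-a,p-a_{\le K}\rangle+\langle c_{>K},c-a\rangle$. Since $\|c_{>K}\|\le12\sqrt\eta$, its absolute value is at most $|S|+30\sqrt\eta\,\ell$. Thus

$$\|b^0-a\|^2\le(1+C\eta)\ell^2+CS^2. \tag{17}$$

In the second case we must have $\ell\ge4\sqrt\eta$. Indeed, if $\ell<4\sqrt\eta$, then $g\ne0$ and $\|c-a\|\le\ell+\|c-a\|/2$. This gives $\|c-p\|<12\sqrt\eta$, which is the first case. So $\|p-a\|\le\ell$ by (8), and (17) holds again.

By (8), (17) and Proposition 1,
$$R(b,f)\le(1+C\eta)\big(D(\hat\theta,f)+\varepsilon^2I_w\big)+C\kappa .$$
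The quantity $D(\hat\theta,f)+\varepsilon^2I_w$ is nonnegative, so the constant multiplying $\eta$ may be increased to agree with part (i). Since $\varepsilon^2\le C\kappa$, part (ii) follows. □

**9. Proof of Theorem 3.** Constants may now depend also on $\bar f,\beta,L$, and $\varepsilon$ is small. Assume first that $\|\bar f''\|<\infty$. Then $F_\delta(\bar f)$ lies in a fixed Sobolev ball of order $s=\min(\beta,2)$, and $f_1^2\ge\bar f_1^2/4$ on it. We choose $K,\eta$ as in the proof of Theorem 2, so that $\eta\le C(r^\varepsilon+W^{-1})$.

For $f=\bar f+v\in F_\delta(\bar f)$ we have $|\langle\bar f',v'\rangle|\le\|\bar f''\|\delta$. Hence

$$-C\delta\le\|f'\|^2-\|\bar f'\|^2\le C\delta+\|v'\|^2. \tag{18}$$

The definitions of $q_k$ and $s_k$ give

$$(2\pi W)^{2-2\beta}\omega_k^{2\beta}s_k^2+\varepsilon^2\omega_k^2q_k^2=\varepsilon^2\omega_k^2q_k. \tag{19}$$

9.1. *Upper bound.* Take $b_k=\omega_k\{\bar f_k+q_k(y_k-\bar f_k)\}$. Then $R(b,f)=R^\varepsilon[v,q]$, and $\kappa(f)\le2\kappa(v)+C\varepsilon^2$. For every $k$,
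$$(1-q_k)^2+2C_2m_k\le(k/W)^{2\beta-2}+C\varepsilon^2W^2 .$$
This is immediate if $(k/W)^{2\beta-2}\ge1+2C_2$. Otherwise $k\le CW$, so $m_k\le C\varepsilon^2W^2$, while always $(1-q_k)^2\le(k/W)^{2\beta-2}$.

Multiply by $\omega_k^2v_k^2$, sum over $k$, and use (19). This yields

$$R(b,f)+C_2\kappa(f)\le(2\pi W)^{2-2\beta}L+\varepsilon^2\sum_k\omega_k^2q_k^2+C\varepsilon^2W^2\le r^\varepsilon(1+C/W).$$

Theorem 1(i) and the left inequality in (18) give the upper bound.

9.2. *Lower bound.* We need a localized form of Pinsker's bound with a remainder. Remainders in Pinsker's theorem are studied in [1, 2]; the version below is proved in the Appendix. Put $\gamma=(2\varepsilon^2W/\delta^2)^{1/(\beta-1)}$, which tends to zero.

LEMMA 3. *There is a set $\mathcal V\subset\mathcal W(\beta,L)$ whose elements satisfy $\|v\|\le\delta$, $\|v'\|^2\le C(r^\varepsilon+W^{-1})$ and $v_k=0$ for $k\ge W$, and such that*
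$$R^*(\mathcal V)\ge r^\varepsilon\{1-C(\gamma^3+W^{-1}\log W)\}.$$

By translation, $R^*(\bar f+\mathcal V)=R^*(\mathcal V)$. On $\bar f+\mathcal V$ we have $\kappa(f)\le C\varepsilon^2W^2\le Cr^\varepsilon/W$. So (6) gives $D^*(\bar f+\mathcal V)\ge r^\varepsilon(1-C\Delta_\varepsilon)$. By (18), $\|f'\|^2\le\|\bar f'\|^2+C\Delta_\varepsilon$ on this set, and the lower bound follows.

For the last assertion of the theorem, two estimates change. The bound $\kappa(\bar f)\le C\varepsilon^2$ becomes $\kappa(\bar f)\le C\varepsilon^{2\beta-2}=o(r^\varepsilon)$. In place of (18), Hölder's inequality gives $\|v'\|^2\le\delta^{2-2/\beta}L^{1/\beta}\to0$, so that $\|f'\|\to\|\bar f'\|$ uniformly. The rest is unchanged. □

## APPENDIX

PROOF OF LEMMA 3. Let $J=\{k:\gamma W<k<W\}$ and $n=|J|$, so that $n\le W$ and $n/W\to1$. Put
$$N(v)=\sum_{J}\omega_k^{2\beta}v_k^2,\qquad \chi(v)=\sum_Jv_k^2/s_k^2,\qquad L_J=\sum_J\omega_k^{2\beta}s_k^2,\qquad \Sigma=\sum_J\omega_k^2s_k^2 .$$
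From $s_k^2\le\varepsilon^2(W/k)^{\beta-1}$ we get
$$L-C\gamma^{\beta+2}\le L_J\le L,\qquad \Sigma\le C\varepsilon^2(W^3+W^\beta)\le C(r^\varepsilon+W^{-1}),\qquad \omega_k^{2\beta}s_k^2\le C/W.$$

Let $\mathcal V$ consist of the sequences supported on $J$ such that
$$(1-W^{-1})L_J\le N(v)\le L_J,\qquad\chi(v)\le2n,\qquad\|v'\|^2\le8\Sigma .$$
On $\mathcal V$ we have $\|v\|^2\le2W\varepsilon^2\gamma^{1-\beta}=\delta^2$. Only the risk bound remains to be proved. Take the prior under which the $v_k\sim\mathcal N(0,s_k^2)$, $k\in J$, are independent. We will condition it on $\mathcal V$.

*Step 1: $\mathbf P(\mathcal V)\ge1/(C\sqrt W)$.* The variable $\chi=\chi(v)$ has the $\chi_n^2$ law and is independent of $\bar v=v\sqrt{n/\chi}$. Since $N(\bar v)=\mathbf E[N(v)\mid\bar v]$, this variable has mean $L_J$ and variance at most $2\sum_J\omega_k^{4\beta}s_k^4\le C/W$. Similarly, $\mathbf E\|\bar v'\|^2=\Sigma$.

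By the Chebyshev and Markov inequalities, with probability at least $1/2$ we have both $\|\bar v'\|^2\le4\Sigma$ and $|t-n|\le C\sqrt n$, where $t=nL_J/N(\bar v)$. For such $\bar v$, the event $\chi\in[t(1-W^{-1}),t]$ implies $v\in\mathcal V$. This interval has length at least $1/2$. By Stirling's formula, the $\chi^2_n$ density is at least $1/(C\sqrt n)$ on it.

*Step 2: the linear rule on $\mathcal V$.* Let $y=v+\varepsilon\xi$. Under the unconditioned prior, the posterior law of $v'$ is Gaussian. Its mean is $\mu=(\omega_kq_ky_k)_{k\in J}$, and its covariance is at most $\sigma^2=(2\pi W\varepsilon)^2$ times the identity. The risk of $\mu$ at $v$ equals $(2\pi W)^{2-2\beta}N(v)+\varepsilon^2\sum_J\omega_k^2q_k^2$. By (19), for $v\in\mathcal V$ it is at least

$$(1-W^{-1})\,\varepsilon^2\sum_J\omega_k^2q_k\ge r^\varepsilon(1-W^{-1}-C\gamma^3). \tag{20}$$

*Step 3: the effect of conditioning.* Let $\mu_{\mathcal V}=\mathbf E[v'\mid y,\mathcal V]$. For any vector $c$, Jensen's inequality gives
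$$\exp\langle c,\mu_{\mathcal V}-\mu\rangle\le\exp(\sigma^2\|c\|^2/2)/\mathbf P(\mathcal V\mid y).$$
Taking $c=(\mu_{\mathcal V}-\mu)/\sigma^2$, we obtain $\|\mu_{\mathcal V}-\mu\|^2\le2\sigma^2\log(1/\mathbf P(\mathcal V\mid y))$. Now $\mathbf E[1/\mathbf P(\mathcal V\mid y)\mid\mathcal V]\le1/\mathbf P(\mathcal V)$. So Jensen's inequality and Step 1 yield

$$\mathbf E[\|\mu_{\mathcal V}-\mu\|^2\mid\mathcal V]\le2\sigma^2\log(1/\mathbf P(\mathcal V))\le Cr^\varepsilon W^{-1}\log W. \tag{21}$$

The Bayes risk of the conditioned prior is
$$\mathbf E[\|\mu-v'\|^2\mid\mathcal V]-\mathbf E[\|\mu-\mu_{\mathcal V}\|^2\mid\mathcal V].$$
It is a lower bound for $R^*(\mathcal V)$, so (20) and (21) complete the proof. □

PROOF OF COROLLARY 1. In a Gaussian sequence model, the minimax quadratic risk over a product of intervals is the sum of the coordinatewise minimax risks [8]. Hence

$$R^*(\mathcal H)=\varepsilon^2\sum_{k\ge2}\omega_k^2\mathcal M(t_k/\varepsilon)+O(\varepsilon^2). \tag{22}$$

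The function $\mathcal M$ is nondecreasing, and $0<\mathcal M(t)\le\min(1,t^2)$ for $t>0$.

If $t_k\le Lk^{-3}$, take $K\asymp\varepsilon^{-1/3}$ and $\eta\asymp\varepsilon$. Then $R^*(\mathcal H)=O(\varepsilon)$ and $\kappa=O(\varepsilon^2)$, so (6) gives the first formula.

If $t_k=Lk^{-\beta-1/2}$, then $t_k/\varepsilon=(k/n)^{-\beta-1/2}$ with $n=(L/\varepsilon)^{2/(2\beta+1)}$. Thus (22) is a Riemann sum with the stated asymptotics. The class is bounded in every Sobolev norm of order $s<\beta$. Choose such an $s\le2$ with $2s-2>(4\beta-4)/(2\beta+1)$ and apply (7). □

PROOF OF COROLLARY 2. Put $n=\varepsilon^{-1/(\beta+1)}$. The class contains the hyperrectangle with $t_k=L\varepsilon\mathbb 1_{\{k\le n\}}$. So $R^*(\mathcal S)\ge\varepsilon^2n^3/C$ by (22).

Soft thresholding of an $\mathcal N(\mu,1)$ variable at level $\lambda\ge0$ has risk at most $e^{-\lambda^2/2}+\min(\mu^2,1+\lambda^2)$; see [7]. Apply it to $y_k/\varepsilon$ with $\lambda_k^2=8\log_+(k/n)$. Bounding the minimum by the geometric mean, we see that the risk for $f'$ is at most

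$$C\varepsilon^2n^3+\sum_{k>n}\omega_k^2\Big\{\varepsilon^2(n/k)^4+\varepsilon|f_k|\sqrt{1+\lambda_k^2}\Big\}\le C\varepsilon^2n^3+C\varepsilon\sup_{k>n}k^{2-\beta}\sqrt{1+\lambda_k^2}.$$

Since $\beta>2$, the last term is at most $C\varepsilon n^{2-\beta}=C\varepsilon^2n^3$. Now (7) with $s=2$ proves the first assertion.

For the second, let $j=\lceil\varepsilon^{-2/(2\beta+1)}\rceil$. If $h_k>1/2$ for all $j<k\le2j$, the variance part of $R^\varepsilon[f,h]$ is at least $\varepsilon^2j^3/C$. Otherwise $h_k\le1/2$ for some such $k$, and a signal with $f_k=Lk^{-\beta}$ has bias part at least $j^{2-2\beta}/C$. For nonincreasing weights we may take $k=2j$, so one signal serves for all $h$. Both lower bounds have the stated order. □

PROOF OF REMARK 2. Let $K=\lfloor\varepsilon^{-1/2}\rfloor$. Let $\mathcal F$ consist of the signals with $f_1=1$, $f_k=\pm\varepsilon$ for $2\le k\le K$, and $f_k=0$ for $k>K$. Then $A=\|f'\|^2$ is constant on $\mathcal F$, $\kappa=O(\varepsilon^{3/2})$, and we may take $\eta\asymp\varepsilon^{1/2}$.

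Under the uniform prior, the posterior mean $\mu$ of $f'$ has constant risk by symmetry. This risk therefore equals $R^*\asymp\varepsilon^2K^3\asymp\eta$, and $\mathbf E\|\mu\|^2=A-R^*$. Averaging (15) over the prior gives $1=\mathbf E\langle g,\mu\rangle+\mathbf E\lambda$. The Cauchy–Schwarz inequality and the average of (16) then give

$$1\le\Big(1+\frac{D^*}A\Big)\Big(1-\frac{R^*-\varepsilon^2I_w}{A}\Big).$$

Hence $D^*-R^*\ge(R^*)^2/A-C\varepsilon^2$. The right side is of order $\eta R^*\asymp\varepsilon$, which dominates $\kappa$. □
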